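\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{Definition}{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Non-scattering obstacles for arbitrary incident waves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which penetrable obstacles can be made invisible to a prescribed real incident wave. We show that an obstacle with real-analytic boundary carries, for every frequency and every such wave, a positive real-analytic contrast that does not scatter it. The same holds for smooth, $C^{k+1,\alpha}$ and asymptotically flat boundaries, with smooth, $C^{k,\alpha}$ and continuous contrasts. Each of these conditions on the boundary is also necessary if the complement is nowhere thin. For rough obstacles we give exact criteria in terms of blowups and of the torsion function, and we find that $1/\sqrt{n-1}$ is the critical Lipschitz constant for bounded positive contrasts.
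\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

A penetrable obstacle is modelled by a potential $h\chi_D$, where $D\subset\R^n$ is a bounded open set and $h\in L^\infty(D)$. It may happen that a particular wave passes the obstacle and leaves no trace outside it. This article is about the shapes $D$ for which this is possible. Throughout, $n\ge2$ and functions are real valued.

\begin{Definition}
An \emph{incident wave} of frequency $\lambda\ge0$ is a solution $u_0\not\equiv0$ of $(\Delta+\lambda^2)u_0=0$ in a connected neighborhood of $\ol D$. It is \emph{non-scattering} for $h$ if some $w\in H^2(\R^n)$ satisfies
\begin{equation}\label{eq_ns}
(\Delta+\lambda^2+h\chi_D)w=-h\chi_Du_0\ \text{ in }\R^n,\qquad w=0\ \text{ in }\R^n\setminus D.
\end{equation}
As in \cite{SS21}, $h$ is a \emph{contrast} if $|h|\ge c>0$ near $\p D$, and $D$ is \emph{solid} if it is the interior of $\ol D$ and both $D$ and $\R^n\setminus\ol D$ are connected.
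\end{Definition}

Salo and Shahgholian \cite{SS21} asked which sets $D$ carry a contrast with a non-scattering wave. They proved \cite[Theorem 1.1]{SS21} that this is so if $\p D$ is real-analytic, $\R^n\setminus\ol D$ is connected and $\lambda^2$ is not a Dirichlet eigenvalue of $D$. Their wave has to be positive on $\p D$, and at an eigenvalue there may be no such wave. Their contrast is smooth, with no control on its sign inside $D$. The result is still quoted with these restrictions on the frequency, the wave and the sign in the recent survey \cite[Section 3.1]{KSS26}. The constructions based on quadrature domains in \cite{SS21,KLSS} also use a wave that is positive on $\p D$.

In the other direction, Cakoni and Vogelius \cite{CV} and Salo and Shahgholian \cite{SS21} showed that a regular contrast forces a regular boundary, away from zeros of $u_0$ and from points where the complement is thin. Our aim is to remove the restrictions from the existence theorem and to make the two directions meet.

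\subsection{Main results}

We need two geometric notions. We say that $D$ is \emph{$\eps$-flat in $B(z,r)$} if for some unit vector $\nu$
\[
\{(x-z)\cdot\nu>\eps r\}\cap B(z,r)\subset D\cap B(z,r)\subset\{(x-z)\cdot\nu>-\eps r\}.
\]
It is \emph{asymptotically flat} (or vanishing Reifenberg flat) if for each $\eps>0$ this holds for all $z\in\p D$ and all $r$ below some $r_\eps>0$. Asymptotic flatness near a point is defined by restricting $z$ to a neighborhood of that point. All $C^1$ domains are asymptotically flat, and so are some domains whose boundary is not locally a graph.

For a set $F$ let $\delta_r(F,z)$ be $r^{-1}$ times the width of the narrowest slab containing $F\cap B(z,r)$. A point $z\in\p D$ is \emph{thin} if $\delta_r(\R^n\setminus D,z)\to0$ as $r\to0$. Lipschitz domains have no thin points. Function spaces on $\ol D$ consist of restrictions from a neighborhood of $\ol D$.

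\begin{Theorem}\label{thm_main}
Let $D\subset\R^n$ be a bounded open set and let $\lambda\ge0$. Fix a row of the following table, where $k\ge0$ and $0<\alpha<1$.
\begin{center}
\begin{tabular}{cll}
 & domain $D$ & contrast $h$\\ \hline
{\rm(i)} & asymptotically flat & continuous on $\ol D$\\
{\rm(ii)} & $C^{k+1,\alpha}$ & $C^{k,\alpha}$ on $\ol D$\\
{\rm(iii)} & $C^\infty$ & $C^\infty$ on $\ol D$\\
{\rm(iv)} & real-analytic & real-analytic on $\ol D$
\end{tabular}
\end{center}
If $D$ is in the class on the left, then every incident wave of frequency $\lambda$ is non-scattering for some $h$ in the class on the right with $h>0$ on $\ol D$.

Conversely, let $D$ be solid with no thin points. If for each $z\in\p D$ some incident wave with $u_0(z)\ne0$ is non-scattering for a contrast in the class on the right, then $D$ is in the class on the left.
\end{Theorem}

The first part imposes no condition on the frequency, on the topology of $D$, or on the zeros of the wave. In the second part thin points must be excluded, because of the domains with inward cusps in \cite[Theorem 1.2]{SS21}.

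For a solid domain and a non-scattering wave, \cite[Theorem 1.4]{SS21} states the following. If $x^0\in\p D$ is not thin, $h(x^0)u_0(x^0)\ne0$, and $h$ is Dini continuous (resp.\ $C^{k,\alpha}$ with $k\ge1$, or real-analytic), then $D$ is $C^1$ (resp.\ $C^{k+1,\alpha}$, or real-analytic) near $x^0$. This gives the converse part of Theorem \ref{thm_main} in (iii), (iv), and (ii) with $k\ge1$. The remaining cases follow from the next result, which drops the Dini condition.

\begin{Theorem}\label{thm_dich}
Let $D$ be solid and let $u_0$ be non-scattering for $h$. Suppose that $h$ is continuous on $\ol D$ near $x^0\in\p D$ and that $h(x^0)u_0(x^0)\ne0$. Then either $x^0$ is thin, or $D$ is asymptotically flat near $x^0$. In the second case, if $h$ is $C^{0,\alpha}$ near $x^0$ with $0<\alpha<1$, then $D$ is $C^{1,\alpha}$ near $x^0$.
\end{Theorem}

Next we fix the wave and allow rough domains. Write $d(x)=\dist(x,\R^n\setminus D)$. We say that $D$ has \emph{thick complement} if $|B(z,r)\setminus D|\ge cr^n$ for $z\in\p D$ and $0<r\le1$. A \emph{blowup} of $(D,u_0)$ is a pair $(F,H)$, with $F$ closed and $H\not\equiv0$, such that
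\[
d(z_j+r_jy)/r_j\to\dist(y,F),\qquad c_ju_0(z_j+r_jy)\to H(y)
\]
locally uniformly for some $z_j\in\p D$, $r_j\to0$ and $c_j>0$. The function $H$ is then a harmonic polynomial. The blowups turn out to contain all obstructions to non-scattering, whether or not the wave vanishes.

\begin{Theorem}\label{thm_blow}
Let $D$ have thick complement, let $u_0$ be an incident wave, and let $I\subset\R$ be a compact interval, possibly a point. The following are equivalent.
\begin{enumerate}
\item[(a)] $u_0$ is non-scattering for some $h\in L^\infty(D)$ with $\dist(h(x),I)\to0$ as $d(x)\to0$.
\item[(b)] For every blowup $(F,H)$ there are a measurable $g:\R^n\to I$ and $v\in C^1(\R^n)$ of polynomial growth with
\[
\Delta v=gH\chi_{\R^n\setminus F}\ \text{ in }\R^n,\qquad v=0\ \text{ on }F.
\]
\end{enumerate}
In {\rm(a)} one can arrange $h\ge\min I-\eps$ in $D$ for any $\eps>0$. Moreover, $u_0$ is non-scattering for a contrast in $C(\ol D)$ if and only if {\rm(b)} holds with $I=\{1\}$, and the contrast can then be taken positive on $\ol D$.
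\end{Theorem}

For waves without zeros on $\p D$ there is a more explicit test. Let $T(x,r)$ be the value at $x$ of the torsion function of $D\cap B(x,r)$, that is, of the solution of $-\Delta\phi=1$ with zero Dirichlet data.

\begin{Theorem}\label{thm_tors}
Let $D$ have thick complement and let $u_0$ be an incident wave with no zeros on $\p D$. Then $u_0$ is non-scattering for some $h\in L^\infty(D)$ with a positive lower bound near $\p D$ if and only if there are $c,\eps,r_0>0$ such that
\begin{equation}\label{eq_T}
T(x,r)\ge c\,d(x)^{2-\eps}r^\eps\qquad\text{for }x\in D,\ d(x)\le r\le r_0.
\end{equation}
In that case $h$ can be chosen with a positive lower bound in all of $D$.
\end{Theorem}

We call $D$ an $L$-Lipschitz domain if near each boundary point it is, in some orthonormal coordinates, the region above the graph of an $L$-Lipschitz function.

\begin{Theorem}\label{thm_lip}
Let $L_n=1/\sqrt{n-1}$.
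\begin{enumerate}
\item[(a)] If $D$ is $L$-Lipschitz with $L<L_n$, then every incident wave with no zeros on $\p D$ is non-scattering for some bounded $h\ge c>0$.
\item[(b)] There is a solid $L_n$-Lipschitz domain such that no incident wave, of any frequency, is non-scattering for any bounded $h$ with $h\ge c>0$ or $h\le-c<0$ near $\p D$.
\end{enumerate}
\end{Theorem}

By \cite{KSS23}, waves as in (a) exist whenever $\R^n\setminus\ol D$ is connected and $\lambda^2$ is not a Dirichlet eigenvalue of $D$.

\subsection{Connection to free boundary problems}

A solution of \eqref{eq_ns} lies in $W^{2,p}(\R^n)$ for all $p<\infty$ and satisfies
\begin{equation}\label{eq_fb}
\Delta w=f\chi_D,\qquad f=-hu_0-(\lambda^2+h)w.
\end{equation}
If $D$ is solid or has thick complement, $w$ and $\nabla w$ vanish at every point of $\R^n\setminus D$. This is the no-sign obstacle problem used in \cite{CV,SS21}. Blowups with a harmonic polynomial on the right were studied in \cite{SS25} as a source of necessary conditions. For continuous $f>0$, asymptotic flatness of the free boundary is due to Blank \cite{Bl} when $w\ge0$, and Blank and Shahgholian \cite{BS} treated the no-sign case under a thickness assumption. Theorem \ref{thm_dich} asks for thickness only at one point and along one sequence of radii. Its proof rests on \cite{CKS} and on an idea from \cite{ALS}.

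Most of our work concerns existence. Following \cite{SS21}, we construct the total field $u$ first and then put $h=-(\Delta+\lambda^2)u/u$. There $u$ could be kept positive. Here it may vanish to high order, and $\Delta u$ must be divisible by $u$. We achieve this with a semilinear equation that moves the error of an approximate solution away from the zero set. Large interior errors are first traded for point sources, which are then replaced by positive potentials in small balls. The first device is in the spirit of gluing for underdetermined equations \cite{Co}, and the second is suggested by the theory of point interactions \cite{AGHH}.

\subsection{Inverse scattering}

If $\lambda>0$ and $u_0$ is defined in $\R^n$, then \eqref{eq_ns} implies that the far field pattern vanishes. For solid $D$ the two statements are equivalent, by Rellich's lemma and unique continuation. Thus Theorem \ref{thm_main} applies to every real Herglotz wave and to $\cos(\lambda x_1)$. Similarly, $u_0+w$ and $u_0$ have the same Cauchy data on any surface enclosing $\ol D$, which is the formulation used in \cite{SS21}.

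The results on scattering by corners, starting with \cite{BPS}, require some continuity of the contrast. Diao, Dong, Fei and Liu \cite{DDFL} recently constructed bounded positive contrasts on small regular polygons that do not scatter finitely many complex plane waves, and found lower bounds for the angles. Theorems \ref{thm_tors} and \ref{thm_lip} concern one real wave, but general domains in every dimension. For a complex wave and a real contrast, the real and imaginary parts must be non-scattering simultaneously. Our necessary conditions apply to each part, but our constructions do not give a contrast common to both.

\subsection*{Structure of the article}

Section \ref{sec_zero} shows how to pass from approximate to exact solutions. The existence statements (ii)--(iv) of Theorem \ref{thm_main} are proved in Section \ref{sec_ex}. Section \ref{sec_rough} contains the existence statement (i) and Theorems \ref{thm_blow}--\ref{thm_lip}. Theorem \ref{thm_dich} is proved in Section \ref{sec_fb}.

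\section{Zero sets and exact solutions}\label{sec_zero}

In this section $D$ is any bounded open set and $B_x=B(x,d(x)/4)$. We write $f\to0$ at $\p D$ if the essential supremum of $|f|$ over $D\cap\{d<t\}$ tends to $0$ with $t$. For a positive function $p$ on $D$ let
\[
\cS(p)=\{f\in C^\infty(D): |\p^\gamma f|\le C_\gamma\,p\,d^{-|\gamma|}\text{ for all }\gamma\},\qquad \cS(d^\infty p)=\bigcap_{s>0}\cS(d^sp).
\]
A function in $\cS(d^{k+\alpha})$, extended by zero, belongs to $C^{k,\alpha}(\R^n)$.

Fix a Whitney covering of $D$ by balls $B_i=B(x_i,r_i)$ with $r_i=d(x_i)/20$, such that the balls $3B_i$ have bounded overlap. Fix a partition of unity $0\le\varphi_i\in C_c^\infty(B_i)$ and functions $\psi_i\in C_c^\infty(3B_i)$ equal to $1$ on $2B_i$, all bounded uniformly in $\cS(1)$. The regularized distance $\rho=\sum d(x_i)\varphi_i$ is comparable to $d$ and lies in $\cS(d)$.

\begin{Lemma}\label{lem_ext}
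If $|w|\le Cd^2$ in $D$ and $\Delta w\in L^\infty(D)$, then $\Delta(\chi_Dw)=\chi_D\Delta w$ in $\R^n$. In particular, if $h$ is bounded, $(\Delta+\lambda^2+h)u=0$ in $D$ and $|u-u_0|\le Cd^2$, then $u_0$ is non-scattering for $h$.
\end{Lemma}

\begin{proof}
Interior estimates give $|\nabla w|\le Cd$. Let $\chi_t=\zeta(\rho/t)$, where $\zeta$ is smooth, $\zeta=0$ on $[0,1]$ and $\zeta=1$ on $[2,\infty)$. Then $\Delta(\chi_tw)-\chi_t\Delta w$ is uniformly bounded and supported in $\{0<d<Ct\}$. Let $t\to0$. The last statement follows with $w=u-u_0$.
\end{proof}

Let $V\in C_c^\infty(\R^n)$ have no zero of infinite order in $\ol D$. The main example is an incident wave, cut off away from $\ol D$. Choose $N$ so that all zeros in $\ol D$ have order at most $N$. For $x\in\ol D$ and bounded $r>0$ put
\[
m(x,r)=\sum_{|\gamma|\le N}r^{|\gamma|}|\p^\gamma V(x)|,\qquad V_{x,r}(y)=\frac{V(x+ry)}{m(x,r)}.
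\]
Then $cr^N\le m(x,r)\le C$ and $m(x,2r)\le2^Nm(x,r)$. The derivatives of $V_{x,r}$ of order larger than $N$ are $O(r)$. Hence the $V_{x,r}$ are bounded in $C^\infty(\R^n)$, and their limits as $r\to0$ are nonzero polynomials of degree at most $N$. It also follows that $m(x',r)$ is comparable to $m(x,r)$ if $|x-x'|\le Cr$. The weight
\[
m=\sum m(x_i,d(x_i))\varphi_i
\]
is therefore comparable to $m(x,d(x))$, and both $m$ and $V$ lie in $\cS(m)$. Moreover
\begin{equation}\label{eq_sub}
\lim_{\theta\to0}\ \sup_{x\in D}\frac{|\{|V|\le\theta m\}\cap B_x|}{|B_x|}=0.
\end{equation}
Indeed, any sequence of functions $V_{x,d(x)}$ has a subsequence converging uniformly on $\ol{B(0,1/4)}$ to a nonzero polynomial or to a rescaling of $V$. In both cases the limit has only zeros of finite order, and these form a null set.

All our constructions go through the following result.

\begin{Proposition}\label{prop_exact}
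Let $q\in L^\infty(D)$, and let $w$ satisfy $|w|\le Cd^2m$ and $\Delta w\in L^\infty_{\rm loc}(D)$. Suppose that $e=(\Delta+q)(V+w)$ satisfies $e/m\to0$ at $\p D$. Then for each $\eps>0$ there are $\eta\in L^\infty(D)$ and $u$ such that
\[
(\Delta+q+\eta)u=0\text{ in }D,\quad |u-V|\le Cd^2,\quad \eta\ge-\eps,\quad \eta\to0\text{ at }\p D.
\]
If $q\in C^\infty(\ol D)$ and $w\in C^\infty(D)$, then $u$ and $\eta$ are smooth in $D$. If in addition $w\in\cS(d^2m)$ and $e\in\cS(d^sm)$ for some $0<s\le\infty$, one can take $\eta\in\cS(d^s)$.
\end{Proposition}

\begin{proof}
\emph{Step 1: a local parametrix.} Let $\Phi$ be the standard fundamental solution of $\Delta$, and let $\Phi_i(x)=r_i^{2-n}\Phi(x/r_i)$. Define
\[
Kf=\sum\psi_i\,\bigl(\Phi_i*(\varphi_if)\bigr),\qquad Rf=qKf+\sum[\Delta,\psi_i]\bigl(\Phi_i*(\varphi_if)\bigr),
\]
so that $(\Delta+q)Kf=f+Rf$. If $x\in3B_i$ then $B_i\subset B_x$, and the commutator terms vanish on $2B_i$. H\"older's inequality gives
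\[
d(x)^{-2}|Kf(x)|+|Rf(x)|\le C\Bigl(\frac1{|B_x|}\int_{B_x}|f|^n\Bigr)^{1/n}.
\]
For $\theta>0$ put $b=\theta m$, except that $b=\theta m\rho/\sup\rho$ in the case $s=\infty$. If $f$ vanishes outside a set $E$ and $\sigma(x)=|E\cap B_x|/|B_x|$, then
\begin{equation}\label{eq_par}
(1+d(x)^{-2})|Kf(x)|+|Rf(x)|\le C_1\sigma(x)^{1/n}\,b(x)\sup_{B_x}\frac{|f|}b,
\end{equation}
with $C_1$ independent of $\theta$. Fix $\sigma_0>0$ with $C_1\sigma_0^{1/n}\le1/4$. If a finite $s$ is given, we also require $C_1\sigma_0^{1/n}\le\frac12(4/5)^s$. By \eqref{eq_sub} we can fix $\theta$ so that
\[
|\{|V|\le5\theta m\}\cap B_x|\le\tfrac12\sigma_0|B_x|\qquad\text{for all }x\in D.
\]
Multiplying $w$ by a cutoff equal to $1$ near $\p D$ preserves the hypotheses, so we may assume $|w|\le\theta m$. Put $a=\min(1,\eps)/2$.

\emph{Step 2: point sources.} Since $e/b\to0$ at $\p D$, a smooth cutoff splits $e=e'+e''$, where $|e'|\le ab/2$ and $e''$ is bounded with compact support in $D$. Extend $q$ by zero to a ball containing $\ol D$, with radius chosen so that $0$ is not a Dirichlet eigenvalue of $\Delta+q$. Let $G$ be the Green operator of $-\Delta-q$ in this ball. It is compact from measures to $L^1$, and its kernel $G(x,y)$ tends to $+\infty$ as $x\to y$.

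Choose finite sums $\mu_j$ of signed point masses in $\supp e''$, of bounded total variation, that converge weakly to $e''$. Then $G(e''-\mu_j)\to0$ in $L^1$, and by interior estimates also in $C^1$ away from $\supp e''$. Let $\chi\in C_c^\infty(D)$ equal $1$ near $\supp e''$, take $\mu=\mu_j$, and set
\[
\omega=\chi G(e''-\mu),\qquad U=V+w+\omega,\qquad e_1=e'+[\Delta,\chi]G(e''-\mu).
\]
Then $(\Delta+q)U=\mu+e_1$, and $e_1=e$ near $\p D$. The balls $B_x$ that meet $\supp\chi$ have radii bounded below. So for large $j$ we have $|e_1|\le ab$ and $|\{|\omega|>\theta m\}\cap B_x|\le\frac12\sigma_0|B_x|$ for all $x$. The set
\[
E=\{|U|\le3b\}\subset\{|V|\le5\theta m\}\cup\{|\omega|>\theta m\}
\]
then satisfies $\sigma(x)\le\sigma_0$ for all $x$. At each atom of $\mu$, the function $U$ tends to $+\infty$ or to $-\infty$.

\emph{Step 3: a fixed point.} Let $\beta\in C_c^\infty((-2,2))$ satisfy $0\le\beta\le1$, $|\beta'|\le2$ and $\beta=1$ on $[-1,1]$. Write $\|f\|=\|f/b\|_{L^\infty}$. On the complete metric space of functions $f$ with $f=0$ outside $E$ and $\|f\|\le2a$, consider the map
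\[
f\mapsto\beta\Bigl(\frac{U-Kf}b\Bigr)(e_1-Rf).
\]
By \eqref{eq_par}, $\|Kf\|$ and $\|Rf\|$ are at most $\|f\|/4$. Hence the image vanishes outside $E$ and has norm at most $3a/2$. The Lipschitz constant of the map is at most $\frac14+2\cdot\frac14\cdot\frac{3a}2<1$. Let $f$ be the fixed point, and put
\[
u=U-Kf,\qquad g=e_1-Rf,\qquad \eta=-\frac gb\,\beta_1\Bigl(\frac ub\Bigr),\quad\text{where }\beta_1(t)=\frac{1-\beta(t)}t.
\]
The function $\beta_1$ is smooth with bounded derivatives, and $|\beta_1|\le1$. Thus $|\eta|\le|g|/b\le\eps$. Since $(\Delta+q)u=\mu+g-f$ and $f=\beta(u/b)g$, we obtain
\[
(\Delta+q+\eta)u=\mu.
\]
Near $\p D$ we have $|u-V|\le|w|+|Kf|\le Cd^2$.

\emph{Step 4: behavior at the boundary.} Let $M(t)=\sup_{d\le t}|g|/b$. As $|f|\le|g|$, \eqref{eq_par} gives
\begin{equation}\label{eq_M}
M(t)\le\sup_{d\le t}\frac{|e_1|}b+C_1\Bigl(\sup_{d\le t}\sigma^{1/n}\Bigr)M(5t/4).
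\end{equation}
Letting $t\to0$ we get $M(0+)\le M(0+)/4$, so $\eta\to0$ at $\p D$.

Suppose that $q$ and $w$ are smooth. Then $K$ and $R$ gain a derivative, $e_1$ is smooth, $U$ is smooth off the atoms, and $f=0$ near the atoms. By induction in the fixed point equation, $f$ is smooth. Hence $u$ and $\eta$ are smooth off the atoms.

Under the last hypothesis with $s<\infty$, \eqref{eq_M} reads $M(t)\le Ct^s+\frac12(4/5)^sM(5t/4)$, and so $M(t)\le Ct^s$. Near $\p D$ the function $U/b$ satisfies the bounds of $\cS(1)$. If $f$ satisfies the bounds of $\cS(d^sb)$ up to order $j$, then rescaling the balls $B_i$ to unit size shows that $Kf$ and $Rf$ satisfy them up to order $j+1$. By the fixed point equation so does $f$. Thus $f,g\in\cS(d^sb)$, and $\eta$ satisfies the bounds of $\cS(d^s)$ near $\p D$.

If $s=\infty$, then $E\subset\{|V|\le Cdm\}$ near $\p D$, so $\sigma\to0$ at $\p D$ by \eqref{eq_sub}. Now \eqref{eq_M} gives $M(t)=O(t^{s'})$ for every $s'$. This time $U/b$ satisfies the bounds of $\cS(d^{-1})$. Each step of the preceding induction loses a finite power of $d$, which is harmless since $s'$ is arbitrary.

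\emph{Step 5: removing the poles.} Let $y$ be an atom, and suppose that $u\to+\infty$ at $y$ (otherwise argue with $-u$). Put $Q=q+\eta$ and $\phi(x)=\cos(\Lambda(x_1-y_1))$, where $\Lambda^2\ge\|Q\|_{L^\infty}$. Take a small closed ball around $y$ that contains no other atom and on which $u$ and $\phi$ are positive. Let $t=u/\phi$, and let $t_0$ exceed the maximum of $t$ on the boundary of the ball. Choose a smooth concave function $\Theta$ with $\Theta(t)=t$ for $t\le t_0$ that is constant for $t\ge2t_0$. In the ball replace $u$ by $\tilde u=\phi\,\Theta(t)>0$. This equals $u$ near the boundary of the ball and is a multiple of $\phi$ near $y$. From $\phi\Delta t+2\nabla\phi\cdot\nabla t=(\Lambda^2-Q)u$ and $0\le t\Theta'\le\Theta$ we get
\[
-\frac{\Delta\tilde u}{\tilde u}=\Lambda^2-(\Lambda^2-Q)\frac{t\Theta'(t)}{\Theta(t)}-\frac{\Theta''(t)}{\Theta(t)}|\nabla t|^2\ge Q.
\]
This function is bounded, and it is smooth if $Q$ is smooth off $y$. We take it as the new value of $q+\eta$ in the ball. Doing so at each atom finishes the proof.
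\end{proof}

\section{Regular boundaries as free boundaries}\label{sec_ex}

It remains to supply approximate solutions. For a $C^{k+1,\alpha}$ boundary we use a finite expansion in a defining function. The error has to be small relative to the weight $m$, so we keep track of the derivatives of $u_0$ that occur.

\begin{proof}[Proof of existence in Theorem \ref{thm_main}\,{\rm(ii)}]
Put $s=k+\alpha$, $q=\lambda^2+1$ and $V=u_0$. We work in a thin collar of $\p D$ in $D$. For $t\in\R$ let $\cA_t$ consist of the smooth functions with $|\p^\gamma a|\le C_\gamma(1+d^{t-|\gamma|})$ for all $\gamma$. Let $\varrho$ be the Whitney extension \cite[Chapter VI]{St} of the $(k+1)$-jet on $\p D$ of a defining function. Then $\varrho\in\cA_{s+1}$, $\varrho$ is comparable to $d$, and $|\nabla\varrho|^{-2}\in\cA_s$. By the Leibniz rule, for $t\le s$,
\[
\p_j\cA_t\subset\cA_{t-1},\quad\varrho\cA_{t-1}\subset\cA_t,\quad\cA_s\cA_t\subset\cA_t,\quad\cA_{s-1}\cA_t\subset\cA_{t-1}.
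\]
Let $\cE_l$ be the space of finite sums of terms
\begin{equation}\label{eq_term}
\varrho^la\,\p^\gamma u_0,\qquad|\gamma|\le l,\quad a\in\cA_t,\quad t=s-l+|\gamma|.
\end{equation}
For such a term put $a'=a/((l+1)(l+2)|\nabla\varrho|^2)\in\cA_t$. Since $\p^\gamma u_0$ solves the Helmholtz equation,
\begin{align*}
(\Delta+q)(\varrho^{l+2}a'\p^\gamma u_0)={}&\varrho^la\,\p^\gamma u_0+2\varrho^{l+1}\bigl[(l+2)a'\nabla\varrho+\varrho\nabla a'\bigr]\cdot\nabla\p^\gamma u_0\\
&+\varrho^{l+1}\bigl[(l+2)(a'\Delta\varrho+2\nabla\varrho\cdot\nabla a')+\varrho\Delta a'+\varrho a'\bigr]\p^\gamma u_0.
\end{align*}
The first bracket lies in $\cA_t$ and the second in $\cA_{t-1}$. So an error in $\cE_l$ is reduced to one in $\cE_{l+1}$ by a correction in $\varrho^2\cE_l$. We start from $(\Delta+q)u_0=u_0\in\cE_0$ and stop at some $l\ge s+N$. This gives $w\in\sum_{j<l}\varrho^2\cE_j$ with $e=(\Delta+q)(u_0+w)\in\cE_l$.

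We have $\cA_t\subset\cS(1+d^t)$ and $\p^\gamma u_0\in\cS(d^{-|\gamma|}m)\cap\cS(1)$. Hence $\cE_j\subset\cS(m)$ and $w\in\cS(d^2m)$. A term \eqref{eq_term} of $e$ lies in $\cS(d^sm)$ if $t\le0$. If $t>0$ it lies in $\cS(d^l)$, which is contained in $\cS(d^sm)$ because $m\ge cd^N$. Cut off $w$ away from $\p D$ and apply Proposition \ref{prop_exact} with $\eps=1/2$. By Lemma \ref{lem_ext}, $h=1+\eta$ has the required properties.
\end{proof}

The next result contains (iii), by taking $h_0=1$. It also extends \cite[Theorem 2.1]{SS21} to all incident waves.

\begin{Theorem}\label{thm_smooth}
Let $D$ have $C^\infty$ boundary, let $h_0\in C^\infty(\ol D)$ and let $\eps>0$. Every incident wave is non-scattering for some $h\in C^\infty(\ol D)$ such that $h\ge h_0-\eps$ and $h-h_0$ vanishes to infinite order on $\p D$. If $\p D$ is real-analytic and $h_0$ is real-analytic near $\p D$, one can arrange that $h=h_0$ near $\p D$ and that the total field in $D$ extends analytically across $\p D$.
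\end{Theorem}

\begin{proof}
Let $q=\lambda^2+h_0$. Solving the Cauchy problem formally and using Borel's lemma, we find a smooth $U$ near $\p D$, with the Cauchy data of $u_0$, such that $(\Delta+q)U$ vanishes to infinite order on $\p D$. In the analytic case we take the exact Cauchy--Kowalevski solution. If $U$ vanished to infinite order at a point of $\p D$, so would the Cauchy data of $u_0$, and hence $u_0$ itself. This is impossible as $u_0$ is analytic. So $U$ has only zeros of finite order in a neighborhood of $\p D$.

Take a cutoff $0\le\chi\le1$ supported in that neighborhood, equal to $1$ near $\p D$, and such that $1-\chi$ vanishes to infinite order wherever it vanishes. Let $t\ne0$ be a regular value of $-\chi U/(1-\chi)$ on $\{0<\chi<1\}$. Then $V=\chi U+(1-\chi)t$ has only zeros of finite order in $\ol D$. In the smooth case we apply Proposition \ref{prop_exact} with this $V$, $w=0$ and $s=\infty$, and then Lemma \ref{lem_ext}.

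In the analytic case $(\Delta+q)V=0$ in $D\cap\{d<2r\}$ for some small $r$. We apply Proposition \ref{prop_exact} in the set $\{d>r\}$ instead, and extend $\eta$ by $0$ and $u$ by $V$. By Lemma \ref{lem_ext} in $\{d>r\}$, the equation $(\Delta+q+\eta)u=0$ holds in all of $D$.
\end{proof}

To obtain a contrast that is analytic on all of $\ol D$, we first get rid of the \emph{critical zeros} of the total field $u$ in $D$, that is, the points where $u=|\nabla u|=0$. Those on $\p D$ are dictated by $u_0$ and have to stay.

\begin{Lemma}\label{lem_poly}
Let $H\ne0$ be a harmonic polynomial of degree at most $N$. There are polynomials $\omega$ and $\eta$ such that $\deg\eta\le2N$, $x_n^2$ divides $\omega$, $\Delta\omega=-\eta H$, and $\omega(e_n)\ne0$.
\end{Lemma}

\begin{proof}
Regard $H$ as a multiplication operator and let $\operatorname{ad}A=\Delta A-A\Delta$. The derivatives of $H$ are harmonic, so $\operatorname{ad}^jH=2^j\sum(\p_{i_1}\cdots\p_{i_j}H)\,\p_{i_1}\cdots\p_{i_j}$, which vanishes for $j>N$. The binomial formula gives the operator identity
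\[
H\Delta^{N+1}=\Delta B,\qquad B=\sum_{j=0}^N(-1)^j\binom{N+1}j\Delta^{N-j}\operatorname{ad}^jH.
\]
The operator $B$ has order at most $2N$ and polynomial coefficients.

Suppose that all these coefficients vanish at $e_n$. Then for each $\psi\in C_c^\infty(\R^n)$
\[
\int\Phi(x-e_n)H\,\Delta^{N+1}\psi\,dx=B\psi(e_n)=0,
\]
so $\Phi(x)H(e_n+x)$ is polyharmonic, hence analytic. Let $H_0$ be the lowest nonzero homogeneous part of $H(e_n+x)$. For $n=2$ the leading term $H_0\log|x|$ contradicts analyticity. For $n\ge3$ the function $|x|^{2-n}H_0$ must be a polynomial. Then the spherical harmonic $H_0$ agrees on the unit sphere with a polynomial of lower degree, to which it is orthogonal. This is again a contradiction.

Therefore some polynomial $p$ of degree at most $2N$ satisfies $B(x_n^{2N+2}p)(e_n)\ne0$. Take $\omega=B(x_n^{2N+2}p)$ and $\eta=-\Delta^{N+1}(x_n^{2N+2}p)$.
\end{proof}

\begin{Lemma}\label{lem_collar}
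Let $\p D$ be real-analytic. For a polynomial $p$ let $U_p$ be the analytic solution of $(\Delta+\lambda^2+1+p)U_p=0$ near $\p D$ with the Cauchy data of $u_0$. There are polynomials $p$, arbitrarily small on $\ol D$, such that $U_p$ has no critical zeros in $\{0<d<r\}$ for some $r>0$.
\end{Lemma}

\begin{proof}
Define $N$ and $m$ with $V=u_0$, and let $p$ range over a small ball around $0$ in the space of polynomials of degree at most $2N$. By the Cauchy--Kowalevski theorem, $U_p(x)$ is jointly analytic, with uniformly bounded derivatives, for such $p$ and for $x$ in a fixed neighborhood of $\p D$. By the parametric Sard theorem, it suffices to show that the differential $\p_pU_p(x)$ is nonzero for all these $p$ when $d(x)>0$ is small enough.

Suppose that it vanishes at $(p_j,x_j)$, where $r_j=d(x_j)\to0$. Let $z_j\in\p D$ be nearest to $x_j$ and put $m_j=m(z_j,r_j)$. Use rotated coordinates $x=z_j+r_jy$ in which $x_j$ corresponds to $y=e_n$. The rescaled boundaries converge smoothly to $\{y_n=0\}$. Along a subsequence $u_0/m_j$ converges smoothly to a harmonic polynomial $H\ne0$ of degree at most $N$.

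The function $U_{p_j}/m_j$ solves a Cauchy problem in $y$ whose coefficients and data converge smoothly to those of the Laplace equation with the data of $H$. Each derivative at $y=0$ is a continuous function of finitely many derivatives of the coefficients, the surface and the data, so it converges to that of $H$. Derivatives of order larger than $N$ tend to zero locally uniformly, since $m_j\ge cr_j^N$. Hence $U_{p_j}/m_j\to H$ smoothly on compact sets.

Take $\omega,\eta$ from Lemma \ref{lem_poly}. As a polynomial in $x$, $\eta(y)$ has degree at most $2N$ and coefficients $O(r_j^{-2N})$. Let $\omega_j$ be the derivative of $U_p$ at $p_j$ in this direction, divided by $r_j^2m_j$. It has zero Cauchy data and solves
\[
\bigl(\Delta_y+r_j^2(\lambda^2+1+p_j)\bigr)\omega_j=-\eta\,U_{p_j}/m_j.
\]
Its $y$-derivatives of order larger than $3N+2$ tend to zero locally uniformly. The same argument gives $\omega_j\to\omega$. But $\omega_j(e_n)=0$, while $\omega(e_n)\ne0$.
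\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{thm_main}\,{\rm(iv)}]
We will use the following identity twice. If $u,Q,g$ are smooth, $|gu|<1$ and
\begin{equation}\label{eq_g}
(\Delta+Q)u=g\,(u^2+2|\nabla u|^2),
\end{equation}
then a direct computation shows that $(\Delta+\tilde Q)\tilde u=0$, where
\begin{equation}\label{eq_tilde}
\tilde u=u(1-gu),\qquad\tilde Q=Q+\frac{u\Delta g+4\nabla g\cdot\nabla u+2g\Delta u+(Q-1)gu}{1-gu}.
\end{equation}

\emph{Step 1: no critical zeros in $D$.} Choose $p$ as in Lemma \ref{lem_collar} with $|p|\le1/4$ on $\ol D$, and put $q=\lambda^2+1+p$. Theorem \ref{thm_smooth} gives $u,Q\in C^\infty(\ol D)$ such that
\begin{equation}\label{eq_uQ}
(\Delta+Q)u=0,\qquad Q>\lambda^2\text{ on }\ol D,\qquad(u,Q)=(U_p,q)\text{ near }\p D.
\end{equation}
The critical zeros of $u$ in $D$ form a compact subset of $D$. Let $\chi\in C_c^\infty(D)$ equal $1$ on an open neighborhood $O$ of this subset.

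There are solutions $\phi_1,\dots,\phi_M$ of $(\Delta+Q)\phi=0$ in $D$ with no common zero in $\supp\chi$. Indeed, let $G$ be the Green function of an extension of $Q$ to a large ball. By unique continuation, for no $x\in D$ can $G(x,y)$ vanish for all $y\notin\ol D$, so finitely many of the functions $G(\cdot,y)$ will do.

Put $u_t=u+\chi\sum t_j\phi_j$. For almost every $t$, $u_t$ has no critical zeros in $O$, by Sard's theorem. For small $t$, $u_t^2+2|\nabla u_t|^2$ has a uniform positive lower bound on $\supp\chi\setminus O$. The error $(\Delta+Q)u_t$ is supported in this set and tends to zero smoothly with $t$. Thus $u_t$ satisfies \eqref{eq_g} with a small $g\in C_c^\infty(D)$. After applying \eqref{eq_tilde}, we may assume that \eqref{eq_uQ} holds and that
\[
J=u^2+2|\nabla u|^2>0\quad\text{in }D.
\]

\emph{Step 2: analytic approximation.} Let $O_1$ be a tubular neighborhood of $\p D$ to which $u$ and $d$ extend analytically from $O_1\cap D$. The first cohomology of the sheaf of real-analytic functions vanishes on every open subset of $\R^n$ \cite{Ca,Gr}. So every analytic function on $O_1\cap D$ is the difference of one on $O_1$ and one on $D$. Write $\log(dJ)=a_1-a_2$ in this way, and define $Z=dJe^{-a_1}$ on $O_1$ and $Z=e^{-a_2}$ on $D$. Then $Z$ is analytic on $\ol D$ and positive in $D$. The quotient $Z/J$ is smooth on $\ol D$ and analytic near $\p D$, and both $Z$ and $Z/J$ are $O(d)$.

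Similarly write $u/Z^4=b_1-b_2$, and define $u^*=u-Z^4b_1$ on $O_1$ and $u^*=-Z^4b_2$ on $D$. Then $u^*$ is analytic on $\ol D$ and
\[
u=u^*+Z^4W,\qquad Q=q+Z^2Y,
\]
where $W,Y\in C^\infty(\ol D)$ are analytic near $\p D$. Choose polynomials $W_j\to W$ and $Y_j\to Y$ in $C^\infty(\ol D)$, and put $u_j=u^*+Z^4W_j$ and $Q_j=q+Z^2Y_j$. Let $o(1)$ denote functions that are analytic near $\p D$ and tend to zero in $C^\infty(\ol D)$. Then
\[
(\Delta+Q_j)u_j=Z^2o(1),\qquad u_j^2+2|\nabla u_j|^2=J+Z\,o(1)=J(1+o(1)).
\]
For large $j$ the quotient $g_j$ of these two functions is analytic in $D$ and has the form $Z(Z/J)\,o(1)$. Hence $g_j$ is analytic on $\ol D$, $g_j=O(d^2)$, and $g_j\to0$ in $C^\infty(\ol D)$. Now \eqref{eq_tilde} yields $\tilde u_j$ and $\tilde Q_j$, analytic on $\ol D$, with $\tilde u_j-u_0=O(d^2)$ and $\tilde Q_j\to Q$ uniformly. By Lemma \ref{lem_ext} we can take $h=\tilde Q_j-\lambda^2$ for large $j$.
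\end{proof}

\section{Rough boundaries}\label{sec_rough}

Here $N$ and $m$ are defined with $V=u_0$. We first note why some condition on the sign or the continuity of the contrast is needed to obtain any restriction on $D$.

\begin{Remark}
On every bounded open set, every incident wave is non-scattering for some $h$ with $1/2\le|h|\le2$. To see this, let $W$ be the Newtonian potential of the density equal to $-1$ for $|x|<2^{-1/n}$ and $1$ for $2^{-1/n}<|x|<1$. It vanishes for $|x|\ge1$. By Vitali's theorem, almost all of $D$ is covered by disjoint small balls $B(y_j,t_j)\subset D$ on which $|u_0-u_0(y_j)|<|u_0(y_j)|/4$. Take $w=\sum u_0(y_j)t_j^2W((x-y_j)/t_j)$ and $h=-(\Delta+\lambda^2)w/(u_0+w)$.
\end{Remark}

\subsection{Blowups}

The pairs $(d(z+r\,\cdot)/r,\,V_{z,r})$ with $z\in\p D$ and $r\le1$ are precompact in $C(\R^n)\times C^\infty(\R^n)$. Their limits as $r\to0$ are exactly the blowups, up to a positive factor in $H$, and we normalize $H$ accordingly. If $D$ has thick complement, then $|F\cap B(z,r)|\ge cr^n$ for every blowup, all $z\in F$ and all $r>0$.

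For $c,\eps>0$ there is $C_\eps$ such that, if $v$ vanishes on a subset of $B(z,r)$ of measure at least $cr^n$,
\begin{equation}\label{eq_three}
\sup_{B(z,r)}|v|\le\eps\sup_{B(z,2r)}|v|+C_\eps r^2\sup_{B(z,2r)}|\Delta v|.
\end{equation}
Otherwise scaling and compactness would give a nonzero harmonic function in a ball that vanishes on a set of positive measure. Compare \cite[Lemma 2.2]{SS25}.

\begin{proof}[Proof of Theorem \ref{thm_blow}]
Let $w$ solve \eqref{eq_ns} with $h$ bounded. Then $|\Delta w|\le C(|w|+|V|)$. By \eqref{eq_three}, for $z\in\p D$ and small $r$,
\[
\sup_{B(z,r)}|w|\le2^{-N-3}\sup_{B(z,2r)}|w|+Cr^2m(z,r).
\]
Since $m(z,2r)\le2^Nm(z,r)$, iteration gives
\begin{equation}\label{eq_growth}
\sup_{B(z,r)}|w|\le Cr^2m(z,r),\qquad z\in\p D,\ 0<r\le1.
\end{equation}
Given a blowup, a subsequence of $-w(z_j+r_jy)/(r_j^2m(z_j,r_j))$ therefore converges in $C^1_{\rm loc}$ and weakly in $W^{2,p}_{\rm loc}$ to some $v$ of polynomial growth. It vanishes on $F$, so $\Delta v=0$ a.e.\ on $F$. Outside $F$ we have $\Delta v=gH$, where $g$ is a weak-$*$ limit of $h(z_j+r_jy)$. Thus (a) implies (b). If $h$ is a continuous contrast, then $g$ is a nonzero constant, and $v/g$ satisfies (b) with $I=\{1\}$.

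Now assume (b). We first show that the functions $v$ obey a uniform bound. Put $m_H(y,r)=\sum_{|\gamma|\le N}r^{|\gamma|}|\p^\gamma H(y)|$. At $z\in F$, iterate \eqref{eq_three} over the radii $2^jr$, with $\eps$ so small that $\eps\le2^{-N-3}$ and $\eps^j\sup_{B(z,2^jr)}|v|\to0$. This gives $\sup_{B(z,r)}|v|\le CC_\eps r^2m_H(z,r)$. In particular $v$ grows at most like $|y|^{N+2}$, so $\eps=2^{-N-3}$ is always an admissible choice. Together with interior estimates this yields
\begin{equation}\label{eq_v}
|v(y)|+d_F|\nabla v(y)|\le Cd_F^2\,m_H(y,d_F),\qquad d_F=\dist(y,F),
\end{equation}
with $C$ independent of the blowup.

We glue these solutions by slowly varying cutoffs. Let $0\le\zeta\in C_c^\infty((-1,1))$ satisfy $\sum_{k\in\mathbb Z}\zeta(t+k)=1$. Fix an integer $j\ge1$. For $k\in\mathbb Z$ and $l\in\mathbb Z^n$ put $R_k=e^{j(1-k)}$ and
\[
\varphi_{kl}(x)=\zeta\Bigl(k+\frac{\log\rho(x)}j\Bigr)\prod_{i=1}^n\zeta\Bigl(\frac{x_i}{jR_k}-l_i\Bigr).
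\]
This is a partition of unity in $D$ with overlap at most $2^{n+1}$. The support of $\varphi_{kl}$ has diameter at most $CjR_k$, and $e^{-2j}R_k\le\rho\le R_k$ on it. Hence
\[
d\,|\nabla\varphi_{kl}|+d^2|\nabla^2\varphi_{kl}|\le C/j.
\]
For each nonzero $\varphi_{kl}$ choose $z\in\p D$ nearest to its support, and write $x=z+R_ky$. By precompactness we can choose a blowup $(F,H)$ so that, on $\{|y|\le Cj\}$, the differences $d(x)/R_k-\dist(y,F)$ and $V_{z,R_k}-H$ tend to zero in $C^0$ and $C^N$ respectively as $k\to\infty$, uniformly in $l$. With $v,g$ from (b), set
\[
w_{kl}(x)=-R_k^2m(z,R_k)v(y),\qquad g_{kl}(x)=g(y).
\]
On $\supp\varphi_{kl}$ the quotients $d/R_k$ and $m/m(z,R_k)$ have positive lower bounds independent of $k$ and $l$. So for large $k$, \eqref{eq_v} gives
\[
|w_{kl}|+d|\nabla w_{kl}|\le Cd^2m,\qquad|\Delta w_{kl}+g_{kl}u_0|\le m/j
\]
on this support, with $C$ independent of $j$. In some collar $\{0<d<t_j\}$ the functions $w^j=\sum\varphi_{kl}w_{kl}$ and $g^j=\sum\varphi_{kl}g_{kl}$ thus satisfy
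\[
|w^j|+d|\nabla w^j|\le Cd^2m,\qquad|\Delta w^j+g^ju_0|\le Cm/j,\qquad g^j\in I.
\]

Finally take functions $\chi_j\ge0$ of $\log\rho$, compactly supported in $\{0<d<t_j\}$ and with overlap at most two, such that $\sum\chi_j\le1$ with equality near $\p D$, and $d|\nabla\chi_j|+d^2|\nabla^2\chi_j|\le C/j$. Put
\[
w=\sum\chi_jw^j,\qquad g=\sum\chi_jg^j+\Bigl(1-\sum\chi_j\Bigr)\min I,\qquad q=\lambda^2+g.
\]
Then $g\in I$ and $|w|\le Cd^2m$. The error $e=\Delta w+gu_0+qw$ satisfies $e/m\to0$ at $\p D$. Proposition \ref{prop_exact} and Lemma \ref{lem_ext} give (a) with $h=g+\eta\ge\min I-\eps$. If $I=\{1\}$, then $q$ is constant and $w$ is smooth, so $h=1+\eta$ is continuous on $\ol D$.
\end{proof}

\begin{proof}[Proof of existence in Theorem \ref{thm_main}\,{\rm(i)}]
An asymptotically flat set has thick complement, and in each blowup $F$ is a half-space, say $\{y_n\le0\}$. The map $p\mapsto\Delta(y_n^2p)$ is injective, hence bijective, on polynomials of degree at most $N$. If $\Delta(y_n^2p)=H$, then $v=(y_n)_+^2p$ satisfies condition (b) of Theorem \ref{thm_blow} with $g=1$.
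\end{proof}

\subsection{The torsion function}

The necessity of \eqref{eq_T} is a local fact.

\begin{Lemma}\label{lem_nec}
Let $D$ have thick complement and let $u_0$ be non-scattering for $h$. Suppose that $z\in\p D$, that $u_0(z)\ne0$, and that $h\ge c>0$ or $h\le-c<0$ near $z$. Then \eqref{eq_T} holds for $x$ near $z$.
\end{Lemma}

\begin{proof}
After changing the sign of $w$ we have $c\le f\le C$ in $D$ near $z$, with $f$ as in \eqref{eq_fb}. Also $|w|\le Cd^2$ by \eqref{eq_growth}. All balls below lie in a small neighborhood of $z$. Let $X_t$ be Brownian motion with generator $\Delta$, and let $\tau_r$ be its exit time from $D\cap B(x,r)$. Then $T(x,r)=\E_x\tau_r\ge d(x)^2/2n$ for $r\ge d(x)$. By Dynkin's formula,
\begin{equation}\label{eq_dyn}
A(x,r):=\E_xw(X_{\tau_r})=w(x)+\E_x\int_0^{\tau_r}f(X_t)\,dt\le CT(x,r).
\end{equation}
For $y=X_{\tau_r}$ the ball $B(y,d(y)/2)$ lies in $D\cap B(x,2r)$. The strong Markov property gives, for some $0<\kappa<1$,
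\begin{equation}\label{eq_hole}
A(x,2r)-A(x,r)\ge c\,\E_xd(X_{\tau_r})^2\ge\kappa|A(x,r)|.
\end{equation}
Since $A$ increases with $r$ and $A\ge w(x)$, it follows that $A(x,r)\ge-Cd(x)^2(d(x)/r)^{\eps'}$ for some $\eps'>0$.

We claim that $A(x,Md(x))\ge cd(x)^2$ for a fixed large $M$. Write $t=d(x)$, and let $P(y)=\E_yw(X_\tau)$, where $\tau$ is the exit time from $D\cap B(x,Mt)$. In $B(x,t)$ the function $P$ is harmonic and satisfies
\[
P(y)\ge A(y,Mt/2)\ge-CM^{-\eps'}t^2,\qquad P(y)\ge w(y)+c(t^2-|y-x|^2).
\]
Let $y$ lie on the segment from $x$ to a nearest boundary point, with $d(y)=st$. The second inequality gives $P(y)\ge(cs-Cs^2)t^2\ge c't^2$ for a fixed small $s$. By the first, Harnack's inequality applies to $P+CM^{-\eps'}t^2$ in $B(x,t)$, and the claim follows for large $M$.

Now \eqref{eq_hole} gives $A(x,2^kMt)\ge c(1+\kappa)^kt^2$. With \eqref{eq_dyn} this proves \eqref{eq_T} for $r\ge Mt$. For $t\le r\le Mt$ it follows from $T\ge t^2/2n$.
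\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_tors}]
Necessity follows from Lemma \ref{lem_nec} and compactness of $\p D$. Assume \eqref{eq_T}. We will construct $w$ with
\begin{equation}\label{eq_sub2}
0\le w\le Cd^2,\qquad\Delta w\in L^\infty(D),\qquad\Delta w\ge1\text{ near }\p D.
\end{equation}
Since the complement is thick, Hardy's inequality $\int_Dv^2d^{-2}\le C\int_D|\nabla v|^2$ holds on $H_0^1(D)$ \cite{Le}. The Dirichlet integral on $H^1_0(D)$ therefore defines a self-adjoint operator $L=\rho^2\Delta$ in $\mathcal H=L^2(D,\rho^{-2}dx)$, with $L\le-\kappa$ for some $\kappa>0$. The semigroup $P_t=e^{tL}$ preserves positivity. The function $\rho^2$ is in the domain of $L$ and $L\rho^2\le C\rho^2$, so $0\le P_t\rho^2\le e^{Ct}\rho^2$. Put
\[
W_t=\int_0^tP_s\rho^2\,ds,\qquad w=\int_0^tW_s\,ds.
\]
Then $LW_s=P_s\rho^2-\rho^2$, and hence $\Delta w=\rho^{-2}W_t-t$. So \eqref{eq_sub2} follows once we find $t$ with $W_t\ge(t+1)\rho^2$ near $\p D$.

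Let $M$ be large, let $d(x)\le r_0/M$, and put $O=D\cap B(x,Md(x))$. The function $\phi=\int_0^\infty P_s(\rho^2\chi_O)\,ds$ belongs to $H_0^1(D)$ and solves $-\Delta\phi=\chi_O$. Therefore
\[
\phi(x)\ge T(x,Md(x))\ge cM^\eps d(x)^2,\qquad\|\phi\|_{\mathcal H}\le C(Md(x))^{1+n/2}.
\]
The equation $\p_sv=\rho^2\Delta v$ is uniformly parabolic after $B_x$ is rescaled to unit size. For $t\ge1$ the interior estimate gives
\[
P_t\phi(x)\le Cd(x)^{1-n/2}\sup_{t-1\le s\le t}\|P_s\phi\|_{\mathcal H}\le Ce^{-\kappa t}M^{1+n/2}d(x)^2.
\]
Take $t=\kappa^{-1}(1+n/2)\log M$. Then $W_t(x)\ge\phi(x)-P_t\phi(x)\ge(cM^\eps-C)d(x)^2$. This exceeds $(t+1)\rho(x)^2$ for large $M$, and \eqref{eq_sub2} is proved.

Near $\p D$ put $U=u_0-(\operatorname{sgn}u_0)w$. There $(\Delta+q)U=0$, where
\[
q-\lambda^2=\frac{\Delta w+\lambda^2w}{|u_0|-w}
\]
lies between two positive constants. Cut off $w$ away from $\p D$, and extend $q$ to $D$ with the same bounds. Since $m\ge c$ near $\p D$, Proposition \ref{prop_exact} with small $\eps$ and Lemma \ref{lem_ext} give the required contrast.
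\end{proof}

The constant $L_n$ is the slope of the cone $\Gamma_n=\{y_n>L_n|y'|\}$, on whose boundary the harmonic polynomial $p=(n-1)y_n^2-|y'|^2$ vanishes. Homogeneity two is also the threshold in the boundary Harnack principle of Allen and Shahgholian \cite{AS}.

\begin{proof}[Proof of Theorem \ref{thm_lip}]
(a) The cone $\Gamma=\{y_n>L|y'|\}$ is strictly wider than $\Gamma_n$. So it carries a positive harmonic function $H\le|y|^a$ that vanishes on $\p\Gamma$ and is homogeneous of some degree $a<2$. Given $x\in D$ near $\p D$, place the origin at the boundary point below $x$. Then $x=te_n$ with $t$ comparable to $d(x)$. For $4t\le r\le r_0$ we have $\Gamma\cap B(0,r/2)\subset D\cap B(x,r)$. Comparison with $((r/2)^{2-a}H-|y|^2)/2n$ gives $T(x,r)\ge cr^{2-a}t^a-t^2$. Since also $T(x,r)\ge ct^2$ for all $r\ge d(x)$, we get \eqref{eq_T} with $\eps=2-a$, and Theorem \ref{thm_tors} applies.

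(b) In $\Gamma_n\cap B(0,R)$ let $S=Ap\log(eR/|y|)-p^2/|y|^2$. Then
\[
-\Delta S=A(n+2)\frac p{|y|^2}+2\frac{|\nabla p|^2}{|y|^2}-(2n+8)\frac{p^2}{|y|^4}.
\]
As $0\le p\le(n-1)|y|^2$ and $|\nabla p|\ge2|y|$, we have $S\ge0$ and $-\Delta S\ge1$ for a large constant $A$. The torsion function of $\Gamma_n\cap B(0,R)$ is thus at most $C|y|^2\log(eR/|y|)$.

Let $\mathcal X$ be the complete metric space of $L_n$-Lipschitz functions on $\R^{n-1}$ that vanish for $|x'|\ge1$, with the uniform norm. For a ball $B'\subset\{|x'|<1\}$ and an integer $k\ge2$, consider the set of $\varphi\in\mathcal X$ such that for some $\xi\in B'$ and $0<r<1/k$
\begin{equation}\label{eq_baire}
\varphi(x')>\varphi(\xi)+L_n|x'-\xi|-r/k\qquad\text{for }|x'-\xi|\le r.
\end{equation}
This set is open. It is dense, because a function with Lipschitz constant less than $L_n$ can be replaced by $\min(\varphi,\varphi(\xi)-t+L_n|x'-\xi|)$ with $t>0$ small. By Baire's theorem, some $\varphi$ belongs to these sets for all $k$ and all rational balls $B'$. Take a smooth bounded convex domain that agrees with $\{x_n>0\}$ in $B(0,10)$, and obtain $D$ by replacing this flat part of the boundary with the graph of $\varphi$.

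If \eqref{eq_baire} holds and $x=(\xi,\varphi(\xi)+r/k)$, then $d(x)$ is comparable to $r/k$, and $D\cap B(x,r)$ lies in a translate of $\Gamma_n\cap B(0,3r)$ with vertex at distance $2r/k$ from $x$. Hence $T(x,r)\le Cd(x)^2\log k$. So \eqref{eq_T} fails near every point of the graph $\Sigma$ of $\varphi$ over $\{|x'|<1\}$.

By Lemma \ref{lem_nec}, a wave $u_0$ that is non-scattering for a contrast as in (b) vanishes on $\Sigma$. Since $u_0$ has no zero of infinite order, some derivative $\p^\gamma u_0$ vanishes on $\Sigma$ while its gradient is nonzero at a point of $\Sigma$. Near that point $\Sigma$ is a smooth hypersurface, and the proof of (a) shows that \eqref{eq_T} holds there. This is a contradiction.
\end{proof}

\section{Free boundary methods}\label{sec_fb}

We now prove Theorem \ref{thm_dich}. After changing the sign of $w$, the function $f$ in \eqref{eq_fb} is continuous and positive on $\ol D$ near $x^0$. All points below lie in a small closed ball around $x^0$, and we abbreviate $\delta_r(z)=\delta_r(\R^n\setminus D,z)$.

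We use the following consequences of \cite[Theorems II and III]{CKS}. Let $v\in C^1(\R^n)$ and $\Lambda=\{v=|\nabla v|=0\}$ satisfy
\begin{equation}\label{eq_global}
\Delta v=\chi_{\R^n\setminus\Lambda},\quad0\in\p\Lambda,\quad|v|\le C(1+|y|^2),\quad\delta_r(\Lambda,0)>0\text{ for some }r.
\end{equation}
Then $\Lambda$ is convex. Hence it has interior points, $\delta_r(\Lambda,0)$ is bounded below for small $r$, and $\p\Lambda$ is $C^1$ near $0$. If moreover $\limsup_{r\to\infty}\delta_r(\Lambda,0)>0$, then $v=\frac12(y\cdot\nu)_+^2$ for a unit vector $\nu$.

We also recall the standard nondegeneracy estimate
\begin{equation}\label{eq_nondeg}
\sup_{B(x,r)}|w|\ge cr^2\qquad\text{for }x\in\ol D\text{ and small }r.
\end{equation}
If $w(y)>0$ for some $y\in B(x,r/2)$, it follows from the maximum principle for $w-c|\cdot-y|^2$ in $D\cap B(y,r/2)$. Otherwise the subharmonic function $w$ is negative in $B(x,r/2)$, so this ball lies in $D$ and $w(x)\le-cr^2$.

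\begin{Lemma}\label{lem_limit}
Let $z_j\in\p D$, $r_j\to0$ and $\delta_{r_j}(z_j)\ge c>0$. Put
\[
w_j(y)=\frac{w(z_j+r_jy)}{f(z_j)r_j^2},\qquad D_j=\frac{D-z_j}{r_j}.
\]
Along a subsequence, $w_j$ converges in $C^1_{\rm loc}$ to a solution of \eqref{eq_global}. Compact subsets of $\R^n\setminus\Lambda$ eventually lie in $D_j$, and compact subsets of the interior of $\Lambda$ are eventually disjoint from $D_j$.
\end{Lemma}

\begin{proof}
Since $\Delta w$ is bounded, the Hessians $\nabla^2w_j$ are bounded in BMO. Let $M_j$ be the mean of $\nabla^2w_j$ over $B(0,1)$. Then $w_j-\frac12y\cdot M_jy$ is bounded in $W^{2,p}_{\rm loc}$ for all $p<\infty$. As $\nabla w_j=0$ outside $D_j$, we get $|M_jy|\le C$ on $B(0,1)\setminus D_j$. This set lies in no slab of width less than $c$, so $M_j$ is bounded. A subsequence of $w_j$ thus converges in $C^1_{\rm loc}$ to some $v$ with $\nabla^2v\in\mathrm{BMO}$.

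The statements about $D_j$ and the fact that $0\in\p\Lambda$ follow from $C^1$ convergence and \eqref{eq_nondeg}. They give $\Delta v=1$ off $\Lambda$ and $\delta_2(\Lambda,0)>0$, while $\nabla^2v=0$ a.e.\ on $\Lambda$.

It remains to prove quadratic growth, for which we follow an idea of \cite{ALS}; see also \cite{KM}. Let $B^k=B(0,2^k)$, let $A_k$ be the mean of $\nabla^2v$ over $B^k$, and let $\mu_k^2=|\Lambda\cap B^k|/|B^k|$. Write $v=g+v_1$, where $g=-\Phi*\chi_{\Lambda\cap B^k}$. Then $\|\nabla^2g\|_{L^2}^2=|\Lambda\cap B^k|$, and $\nabla^2v_1$ is harmonic in $B^k$. The BMO bound gives $|\nabla^2v_1-A_k|\le C$ on $B^{k-1}$. Using the mean value property, and the identity $\nabla^2g=-\nabla^2v_1$ a.e.\ on $\Lambda$, we obtain
\[
|A_k-A_{k-1}|\le C\mu_k,\qquad(|A_k|-C)\mu_{k-1}\le C\mu_k.
\]
If $|A_l|\ge3C$ for $i<l\le k$, then $\mu_l\le2^{l-k}$ for these $l$, and so $|A_k-A_i|\le2C$. Hence $|A_k|\le\max(3C,|A_0|)+2C$ for all $k\ge0$. Together with the BMO bound this gives $|v|\le C(1+|y|^2)$.
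\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_dich}]
\emph{Step 1: flatness.} For each $c>0$ there is $\theta_c>0$ with the following property: if $z\in\p D$, $r\le\theta_c$ and $\delta_r(z)\ge c$, then $D$ is $\frac1{100}$-flat in $B(z,s)$ for some $s\in[\theta_cr,r/2]$. Otherwise we could apply Lemma \ref{lem_limit} to counterexamples with $\theta_c=1/j$. The limit set $\Lambda$ is convex with interior points and has $C^1$ boundary near $0$. So $D_j$ would be $\frac1{100}$-flat in a fixed small ball around $0$ for large $j$, a contradiction.

Such flatness in $B(z,s)$ implies $\delta_{s/2}(z')\ge1/2$ for all $z'\in\p D\cap B(z,s/2)$. Suppose that $x^0$ is not thin. Apply the property once at $x^0$, at a small radius. Then apply it repeatedly, with $c=1/2$, at each $z\in\p D\cap B(x^0,s/2)$. We get $\delta_{s_k}(z)\ge1/2$ for radii with $s_0=s/2$ and $\theta_{1/2}/2\le s_{k+1}/s_k\le1/4$. Consequently $\delta_r(z)\ge\theta_{1/2}/4$ for all these $z$ and all $r\le s/2$.

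Lemma \ref{lem_limit} now applies to all sequences $z_j\in\p D$ near $x^0$ and $r_j\to0$, and in the limit $\delta_r(\Lambda,0)$ is bounded below for all $r$. Every limit is therefore of the form $\frac12(y\cdot\nu)_+^2$. This proves that $D$ is asymptotically flat near $x^0$. Taking $r_j=d(x_j)$ and $z_j$ nearest to $x_j$, we also see that $w>0$ and $|\nabla w|\ge cd$ in $D$ near $x^0$.

\emph{Step 2: H\"older contrasts.} Since $w\ge0$, we are now in the setting of \cite{Bl}. We include a short proof with the exact exponent, by a linearization in the style of \cite{DS}. Let
\[
E(z,r)=\min_{|\nu|=1}\frac1r\sup_{B(z,r)}|\nabla w-(\nu\cdot\nabla w)\nu|.
\]
By Step 1, $E(z,r)\to0$ uniformly as $r\to0$. Fix $\alpha<\alpha'<1$. We claim that for a small fixed $\theta$ and all small $r$
\begin{equation}\label{eq_decay}
E(z,\theta r)\le\theta^{\alpha'}E(z,r)+Cr^\alpha.
\end{equation}
If not, it fails at some $(z_j,r_j)$ with $C=j$ and $r_j\to0$. Then $E_j=E(z_j,r_j)/f(z_j)$ satisfies $E_j\to0$ and $r_j^\alpha/E_j\to0$. Rotate so that the minimum is attained at $\nu=e_n$ and $w_j\to\frac12(y_n)_+^2$. Let $\nabla'$ denote the gradient in $y'$, and put $v_j=\nabla'w_j/E_j$. Then $|v_j|\le1$ in $B(0,1)$ and $v_j=0$ outside $D_j$.

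In $D_j\cap B(0,1)$ we have $\Delta w_j=1+O(r_j^\alpha)$. Subtracting the Newtonian potential of the last term shows that $v_j$ differs by $o(1)$, uniformly, from a function harmonic in $D_j\cap B(0,1)$. By flatness and the maximum principle, $|v_j|\le C(y_n)_++o(1)$ in $B(0,1/2)$. So a subsequence converges uniformly there to some $v$ that is harmonic for $y_n>0$ and zero for $y_n\le0$. By reflection, $|v-a(y_n)_+|\le C_n|y|^2$ in $B(0,1/4)$ for some $a\in\R^{n-1}$. Since
\[
|\nabla w_j-(\p_nw_j)(E_ja,1)|=E_j|v_j-a\,\p_nw_j|,
\]
we get $E(z_j,\theta r_j)\le(C_n\theta+o(1))E(z_j,r_j)$. This is a contradiction if $\theta<1/4$ and $C_n\theta<\theta^{\alpha'}$.

Iterating \eqref{eq_decay} gives $E(z,r)\le Cr^\alpha$. Let $\nu(z,r)$ be a minimizer, oriented into $D$. At points $x\in B(z,r)$ with $d(x)\ge r/10$, the unit vector $\nabla w/|\nabla w|$ is within $Cr^\alpha$ of $\nu(z,r)$. By flatness it follows that $|\nu(z,r)-\nu(z',r')|\le Cr^\alpha$ whenever $B(z',r')\subset B(z,r)$ and $r'\ge r/4$. Hence $\nabla w/|\nabla w|$ extends continuously to $\p D$ near $x^0$, with boundary values $\nu(z)$ of class $C^{0,\alpha}$.

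Choose coordinates with $\nu(x^0)=e_n$. Near $x^0$ we have $|\nabla'w|\le\p_nw$ and $D=\{w>0\}$. The level sets $\{w=t\}$ are graphs that converge to $\p D$ as $t\downarrow0$, and their gradients converge uniformly. So $\p D$ is a $C^1$ graph with normal $\nu$, and it is $C^{1,\alpha}$.
\end{proof}

\end{document}
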